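\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fluct}{\mathrm{Fluct}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of the CLT for the circular Riesz gas]{A short proof of rigidity and of the central limit theorem for the circular Riesz gas}
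\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boursier's theorems on rigidity, variances and Gaussian fluctuations for the circular Riesz gas with exponent $0<s<1$, singular test functions included. The Brascamp--Lieb inequality bounds the structure factor from above on average, an integration by parts bounds it from below at each frequency, and the two bounds agree to leading order. Their difference controls both the error in the variance and the main error in Stein's method. The proof needs no Helffer--Sj\"ostrand equation, no multiscale analysis and no direct study of the loop equation term. It also sharpens all three theorems.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The circular Riesz gas}
Fix $s\in(0,1)$ and $\beta>0$, and let $\T=\R/\Z$. The periodic Riesz kernel is given on $(0,1)$ by $g(x)=\zeta(s,x)+\zeta(s,1-x)$, where $\zeta$ is the Hurwitz zeta function. We use only that $g$ is even, that $g(x)-|x|^{-s}$ is smooth near $0$, and that
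\begin{equation}\label{eq:g}
g''(x)=s(s+1)\sum_{n\in\Z}|x+n|^{-2-s}.
\end{equation}
For $N\geq2$, the circular Riesz gas is the probability measure $\P$ with density proportional to $e^{-H}$, where
\[
H=\beta N^{-s}\sum_{i\neq j}g(x_i-x_j),
\]
on the cyclically ordered configurations $x_1<\dots<x_N<x_1+1$ of $\T$. Labels run over $\Z$, with $x_{j+N}=x_j+1$. The following constant appears in all variances:
\[
c_s=2\Gamma(1-s)\sin\frac{\pi s}{2}=2^{1-s}\sqrt\pi\,\frac{\Gamma((1-s)/2)}{\Gamma(s/2)}.
\]

\subsection{Fluctuations of singular statistics}
Given a scale $\ell\in(0,1]$ and a real function $\xi\in L^2(\ell^{-1}\T)$, set
\[
K=N\ell,\qquad \Fluct_N[\xi(\ell^{-1}\cdot)]=\sum_{j=1}^N\xi(\ell^{-1}x_j)-K\int_{\ell^{-1}\T}\xi.
\]
Boursier~\cite{Bou} proved that this variable is asymptotically Gaussian, with variance of order $K^s$, as soon as $K\to\infty$. Her result covers indicators of arcs and singularities $|x|^{-\alpha}$ with $\alpha<s/2$. The proof obtains rigidity by a multiscale argument and then applies a mean-field transport. Most of the work goes into the variance of the error left by the transport, called the loop equation term. That term is localized, differentiated, and estimated with a comparison principle for the Helffer--Sj\"ostrand equation.

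We prove the three theorems of~\cite{Bou} by another route, in which the bound on this error comes from comparing two elementary variance inequalities. No result of~\cite{Bou} is used.

\subsection{Main results}

\subsubsection{Rigidity of gaps and particle numbers}

\begin{theorem}[Rigidity]\label{thm:rigidity}
There are $C,c>0$, depending only on $\beta$ and $s$, such that for all $t>0$:
\begin{enumerate}
\item For all integers $i$ and $k\geq1$,
\[
\P\bigl(|N(x_{i+k}-x_i)-k|\geq tk^{s/2}\bigr)\leq Ce^{-ct}.
\]
\item If $n_R$ is the number of particles in a given arc of length $R/N$, where $0<R\leq N$, then
\[
\P\bigl(|n_R-R|\geq t\bigr)\leq C\exp\bigl(-ct/(R+t)^{s/2}\bigr).
\]
\end{enumerate}
\end{theorem}

Let $0<\ve\leq1-s/2$. Take $t=k^\ve$ in the first part, and $R=2K$, $t=K^{s/2+\ve}$ in the second. The probabilities are then at most $Ce^{-ck^\ve}$ and $Ce^{-cK^\ve}$, the latter bound being trivial for $K<1$. This implies \cite[Theorem~1]{Bou}, where these two bounds have the exponent $\ve/(4(s+2))$ in place of $\ve$.

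\subsubsection{Variance expansion}
For $\theta\in2\pi\ell\Z$, let $\hat\xi(\theta)=\int_{\ell^{-1}\T}\xi(x)e^{-i\theta x}\dd x$. Our only hypothesis on $\xi$ is the decay of these coefficients.

\begin{assumption}\label{ass}
For some $A>0$ and $\alpha\in[s-1,s/2)$, we have $|\hat\xi(\theta)|\leq A(1+|\theta|)^{\alpha-1}$ for all $\theta\in2\pi\ell\Z\setminus\{0\}$.
\end{assumption}

Define
\[
\sigma_\ell^2(\xi)=\frac{\ell}{2\beta c_s}\sum_{\theta\in2\pi\ell\Z}|\theta|^{1-s}|\hat\xi(\theta)|^2,
\qquad
\sigma_0^2(\xi)=\frac1{2\beta c_s}\int_\R|\theta|^{1-s}|\hat\xi_0(\theta)|^2\frac{\dd\theta}{2\pi}.
\]
The second formula applies when $\xi$ is the periodization of a function $\xi_0$ on $\R$ with compact support in $(-1/2,1/2)$. These are the variances of~\cite{Bou}, written with angular frequencies.

\begin{theorem}[Variance]\label{thm:variance}
Under Assumption~\ref{ass}, for $K\geq1$,
\[
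\Bigl|\Var\bigl[\Fluct_N[\xi(\ell^{-1}\cdot)]\bigr]-K^s\sigma_\ell^2(\xi)\Bigr|\leq CA^2K^{\max(2s-1,2\alpha)},
\]
with an additional factor $\log(2K)$ if $2\alpha=2s-1$. The constant $C$ depends only on $\beta$, $s$ and $\alpha$.
\end{theorem}

\subsubsection{Central limit theorem}
Let $W_1$ be the Wasserstein distance, that is, the supremum of $\int f\dd(\mu-\nu)$ over $1$-Lipschitz functions $f$. It dominates the bounded-Lipschitz distance.

\begin{theorem}[CLT]\label{thm:clt}
Under Assumption~\ref{ass}, suppose that $K\geq1$ and $\sigma:=\sigma_\ell(\xi)>0$. Let $r_*=(2-s)(s-2\alpha)/4$. Then
\[
W_1\Bigl(\mathrm{Law}\bigl(K^{-s/2}\Fluct_N[\xi(\ell^{-1}\cdot)]\bigr),\mathcal N(0,\sigma^2)\Bigr)\leq C\Bigl(A+\frac{A^2}\sigma\Bigr)\bigl(K^{(s-1)/2}+K^{-r_*}\bigr),
\]
where $C$ depends only on $\beta$, $s$ and $\alpha$.
\end{theorem}

\subsubsection{Admissible test functions}
The hypotheses of~\cite{Bou} are stated in terms of the mean-zero solution $\psi$ of $2\beta c_s\psi'=-(-\Delta)^{(1-s)/2}\xi$ on $\ell_N^{-1}\T$, for a sequence of scales $(\ell_N)$. There, $\xi$ is \emph{admissible} with exponent $\alpha\in[s-1,s/2)$ when the following conditions hold, with data independent of $N$.
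\begin{enumerate}[label=(A\arabic*)]
\item Up to an additive constant, $\xi$ is the derivative of some $\Xi\in\mathcal C^{1-s+\ve}$, where $0<\ve<s$.
\item The function $\psi$ is $\mathcal C^2$ outside a finite set $\{a_1,\dots,a_p\}$.
\item Outside this set, $|\psi''(x)|\leq C\sum_j|x-a_j|^{s-2-\alpha}\mathbf 1_{|x|\leq1}+C|x|^{s-3}\mathbf 1_{|x|\geq1}$.
\item Either $\ell_N\equiv1$ and $\xi$ is fixed, or $\ell_N\to0$ and $\xi$ is the periodization of a fixed $\xi_0\in L^2(\R)$ with compact support in $(-1/2,1/2)$.
\end{enumerate}

\begin{proposition}\label{prop:admissible}\
\begin{enumerate}
\item If $\xi$ is admissible with exponent $\alpha>s-1$, then it satisfies Assumption~\ref{ass} with the same $\alpha$, and $A$ depends neither on $N$ nor on $(\ell_N)$. If moreover $\xi$ is supported in $(-1/2,1/2)$, then
\begin{equation}\label{eq:decay}
\sup_{\theta\in\R}\,(1+|\theta|)^{1-\alpha}|\hat\xi_0(\theta)|<\infty.
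\end{equation}
\item Let $\xi_0\in L^2(\R)$ be nonzero, have compact support in $(-1/2,1/2)$ and satisfy~\eqref{eq:decay} with $\alpha<s/2$. There are $C,c>0$, depending only on $\beta$, $s$ and $\xi_0$, such that its periodizations satisfy
\[
\sigma_\ell(\xi)\geq c\qquad\text{and}\qquad|\sigma_\ell^2(\xi)-\sigma_0^2(\xi)|\leq C\ell^{2-s}\qquad\text{for all }\ell\in(0,1].
\]
\end{enumerate}
\end{proposition}

Together with this proposition, Theorems~\ref{thm:variance} and~\ref{thm:clt} contain \cite[Theorems~2 and~3]{Bou}. Indeed, those theorems assert, for admissible $\xi$ and every $\ve>0$,
\begin{itemize}[leftmargin=*]
\item the variance expansion with error $CK^{\max(2s-1,2\alpha)+\ve}$, and the above bound on $\sigma_\ell^2-\sigma_0^2$;
\item the bounded-Lipschitz rate $CK^{\ve+\max((s-1)/2,-r)}$, where $r=(2-s)(s-2\alpha)/(8+2s)$, and convergence in law to $\mathcal N(0,\sigma_1^2(\xi))$ or $\mathcal N(0,\sigma_0^2(\xi))$ as $K\to\infty$, according to the alternative in (A4).
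\end{itemize}
We have $r_*>2r$. A function admissible with exponent $s-1$ is also admissible with every slightly larger exponent, and the factor $K^\ve$ absorbs this change. Finally, if $\sigma_\ell(\xi)=0$, then the statistic is zero and there is nothing to prove.

\subsubsection{Examples}
For $R\in\R$, let
\[
v_N(R)=\frac{2N^s}{(2\pi)^{1+s}\beta c_s}\sum_{k\geq1}\frac{1-\cos(2\pi kR/N)}{k^{1+s}}.
\]

\begin{corollary}\label{cor}
Let $\delta\in(0,1)$. If $R=R_N\to\infty$ with $R\leq(1-\delta)N$, and $k=k_N\to\infty$ with $k\leq N/2$, then
\[
\frac{n_R-R}{\sqrt{v_N(R)}}\Longrightarrow\mathcal N(0,1)\qquad\text{and}\qquad\frac{N(x_{1+k}-x_1)-k}{\sqrt{v_N(k)}}\Longrightarrow\mathcal N(0,1).
\]
\end{corollary}

This is \cite[Corollary~1]{Bou}, where the series is summed in terms of the Hurwitz zeta function. Theorem~\ref{thm:clt} also applies directly to $\xi(x)=\zeta(\alpha,x)+\zeta(\alpha,1-x)$ for $0<\alpha<s/2$, since $\hat\xi(\theta)=c_\alpha|\theta|^{\alpha-1}$. This gives \cite[Corollary~2]{Bou}.

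\subsection{Related results}

\subsubsection{Rigidity by convexity}
The use of convexity for positional order goes back to Brascamp and Lieb's work on the one-dimensional plasma~\cite{BL75}. The rigidity proof of~\cite{Bou} adapts the method of Bourgade, Erd\H os and Yau~\cite{BEY}. Recently, Pei~\cite{Pei} treated the periodic gas with kernel $-|x|^a$, $0<a<1$. Pei views the Hessian as an electrical network, inserts a deterministic flow in the Brascamp--Lieb inequality, and uses log-concavity to bound both the mean resistances and the tails. \emph{Our Lemma~\ref{lem:BL} and the proof of Theorem~\ref{thm:rigidity}(1) are Pei's argument, carried over to $s>0$.} We keep the exact mean resistances and all periodic images, so that the bound has the right leading constant. The rest of the paper depends on that constant.

\subsubsection{Transport and Mermin's inequality}
Bounding a structure factor from below by integrating by parts along a plane wave is due to Mermin~\cite{Mer}. The vector field is one Fourier mode of the transport used by Johansson~\cite{Joh} for log-gases, and in~\cite{Bou,PS} for Riesz gases. The square that we expand in Lemma~\ref{lem:mermin} is also expanded in~\cite{Bou}, where an estimate of the loop equation term yields the variance. We argue in the opposite direction.

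\subsubsection{Stein's method}
Our last step is the application of Stein's method made by Lambert, Ledoux and Webb~\cite{LLW} and in~\cite{Bou}. Mermin's inequality is a Cram\'er--Rao inequality, and it is a classical idea that near equality in the latter forces approximate normality~\cite{Bro}.

\subsubsection{From smooth to singular test functions}
Lachi\`eze-Rey~\cite{LR} uses the spectral measure on the torus to transfer variance upper bounds from smooth test functions to those with given Fourier decay. We sum over frequencies in the same way, but we apply this to the error $S-S_0$ defined below.

\subsection{Outline of the main proofs}
Put $z_j=Nx_j$ and $\Omega=\frac{2\pi}N\Z\setminus\{0\}$. For $\omega\in\Omega$, define
\begin{equation}\label{eq:S}
\rho_\omega=\sum_{j=1}^Ne^{i\omega z_j},\qquad S(\omega)=\frac{\E|\rho_\omega|^2}N,\qquad\lambda(\omega)=2\beta c_s|\omega|^{1+s},\qquad S_0(\omega)=\frac{\omega^2}{\lambda(\omega)}.
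\end{equation}
The \emph{structure factor} $S$ determines the variance of every linear statistic, and $S_0$ is its mean-field value.
\begin{itemize}[leftmargin=*]
\item \emph{Upper bound.} The Fourier modes of the displacements $z_j-z_0-j$ are affine functions of a log-concave vector, so the Brascamp--Lieb inequality applies to them. This gives rigidity. After a Taylor expansion, it also gives $S\leq S_0+C|\omega|^{2-2s}$ on average over low frequencies.
\item \emph{Lower bound.} The transport associates with $\rho_\omega$ a variable $Y_\omega$ that can be integrated by parts. Expanding a square gives, at each frequency,
\[
0\leq N^{-1}\E|\rho_\omega-Y_\omega|^2\leq S(\omega)-S_0(\omega)+C|\omega|^{2-2s}.
\]
\item \emph{Comparison.} The right-hand side is nonnegative, and its average is small. Hence both $|S-S_0|$ and $\E|\rho_\omega-Y_\omega|^2$ are small on average. The first fact gives the variance expansion. The second is the input for Stein's method.
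\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists the classical tools and proves Proposition~\ref{prop:admissible}. Section~\ref{sec:rigidity} proves Theorem~\ref{thm:rigidity}. Section~\ref{sec:structure} compares the two bounds on $S$. Theorems~\ref{thm:variance} and~\ref{thm:clt} follow in Sections~\ref{sec:variance} and~\ref{sec:clt}.

\subsection{Notation}
Outside the proof of Proposition~\ref{prop:admissible}, the constants $C,c>0$ depend only on $\beta$, $s$, $\alpha$ and the indicated subscripts. Fourier transforms are $\hat f(\theta)=\int f(x)e^{-i\theta x}\dd x$, on the line or on a circle. We often use Peetre's inequality
\[
(1+|x|)^\gamma\leq(1+|y|)^\gamma(1+|x-y|)^{|\gamma|},\qquad x,y,\gamma\in\R.
\]
For a function $h$ on $\Omega$ and $\eta>0$, we write
\[
\av h_\eta=\frac1N\sum_{\omega\in\Omega,\ |\omega|\leq\eta}h(\omega).
\]
The sum has at most $N\eta/\pi$ terms, so $\av{|\omega|^\gamma}_\eta\leq\eta^{1+\gamma}$ for $\gamma\geq0$.

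\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetries and convexity}
We regard $H$ as a function of the variables $z_j$. For $m\in\Z$, let
\[
y_m=z_m-z_0,\qquad U_m=y_m-m.
\]
The sequence $U$ is $N$-periodic. By rotation invariance, $z_0$ is uniform modulo $N$ and independent of $(y_m)$. By invariance under cyclic relabeling, $z_{j+m}-z_j$ has the law of $y_m$. Since $y_N=N$, it follows that $\E y_m=m$. Also, $U_{-m}$ has the law of $-U_m$.

Let $b=2\beta s(s+1)$. By~\eqref{eq:g}, the Hessian form of $H$, evaluated at an $N$-periodic complex sequence $u$, is
\begin{equation}\label{eq:Q}
Q(u):=\sum_{j,k=1}^Nu_j\bar u_k\,\partial_{jk}H=b\sum_{j=1}^N\sum_{m\geq1}\frac{|u_{j+m}-u_j|^2}{(z_{j+m}-z_j)^{2+s}}.
\end{equation}
Here each periodic image of a pair of particles gives one term $(j,m)$. The vector $(y_1,\dots,y_{N-1})$ has density proportional to $e^{-H}$ on the simplex $0<y_1<\dots<y_{N-1}<N$. In these coordinates, the Hessian form is the restriction of $Q$ to $\{u_0=0\}$, which is positive definite. In particular, this vector is log-concave.

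\subsection{Three classical results}

\begin{lemma}[Brascamp--Lieb {\cite[Theorem~4.1]{BL76}, \cite[Proposition~2.1]{BoL}}]\label{lem:citeBL}
Let $y$ have density proportional to $e^{-V}$ on a bounded open convex subset of $\R^n$, where $V$ is $\mathcal C^2$ with positive definite Hessian. For $a\in\mathbb C^n$,
\[
\E|a\cdot(y-\E y)|^2\leq\E\bigl[\bar a\cdot(\nabla^2V)^{-1}a\bigr]=\E\sup_{u\in\mathbb C^n\setminus\{0\}}\frac{|a\cdot u|^2}{\bar u\cdot\nabla^2V\,u}.
\]
\end{lemma}

The complex case is the sum of the inequalities for the real and imaginary parts of $a$.

\begin{lemma}[Pr\'ekopa~\cite{Pre}, Borell~\cite{Bor}, Gu\'edon~\cite{Gue}]\label{lem:logconcave}
A real affine function $X$ of a log-concave random vector is log-concave. If $\mu=\E|X|>0$, then for $t>0$, $p\geq1$ and $0<a<1$,
\[
\P(|X|\geq t\mu)\leq Ce^{-ct},\qquad\|X\|_p\leq C_p\,\mu,\qquad\E|X|^{-a}\leq C_a\,\mu^{-a}.
\]
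\end{lemma}

\begin{lemma}[Stein's equation {\cite[Lemma~2.5]{Ros}}, rescaled]\label{lem:stein}
Let $f$ be $1$-Lipschitz, $\sigma>0$ and $Z\sim\mathcal N(0,1)$. There is $u\in\mathcal C^1(\R)$ with $|u|\leq2$, $|u'|\leq1/\sigma$ and
\[
\sigma^2u'(x)-xu(x)=f(x)-\E f(\sigma Z).
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:admissible}}
We use the standard formula
\begin{equation}\label{eq:frac}
(-\Delta)^{(1-s)/2}f(x)=C_s\int_\R\bigl(f(x)-f(x+t)\bigr)|t|^{s-2}\dd t.
\end{equation}

\begin{proof}
\emph{Step 1: decay on one circle.} Fix a single $\ell$ in the sequence $(\ell_N)$. In Steps 1 and 2, constants may depend on it. The function $\psi$ is a multiple of $(-\Delta)^{(1-s)/2}\Xi$. By (A1), the integral~\eqref{eq:frac} converges uniformly for $f=\Xi$, so $\psi$ is continuous.

Let $\bar\alpha=1-s+\alpha\in(0,1)$, and let $d(x)$ be the distance from $x$ to $\{a_1,\dots,a_p\}$. By (A2) and (A3), $|\psi''|\leq Cd^{-1-\bar\alpha}$. Hence $|\psi'|\leq Cd^{-\bar\alpha}$, and $\psi$ is $(1-\bar\alpha)$-H\"older. The second difference $\psi(x+h)-2\psi(x)+\psi(x-h)$ is therefore $O(h^{1-\bar\alpha})$ everywhere, and $O(h^2d(x)^{-1-\bar\alpha})$ where $d(x)\geq2h$. Its $L^1$ norm is thus $O(h^{2-\bar\alpha})$. For $h=\pi/|\theta|$, its Fourier coefficient at $\theta$ is $-4\hat\psi(\theta)$. We obtain
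\[
|\hat\xi(\theta)|=2\beta c_s|\theta|^s|\hat\psi(\theta)|\leq C|\theta|^{\alpha-1},\qquad\theta\in2\pi\ell\Z\setminus\{0\}.
\]
This proves Assumption~\ref{ass} when $\ell_N\equiv1$.

\emph{Step 2: decay on the line.} Suppose that $\xi$ is the periodization of $\xi_0$. Choose $\chi\in\mathcal C_c^\infty((-1/2,1/2))$ equal to $1$ on the support of $\xi_0$. Then $\xi_0=\chi\xi$ on $\R$, so
\[
\hat\xi_0(\theta)=\ell\sum_{\theta'\in2\pi\ell\Z}\hat\xi(\theta')\hat\chi(\theta-\theta').
\]
Step 1, Peetre's inequality and the rapid decay of $\hat\chi$ give~\eqref{eq:decay}. The supremum in~\eqref{eq:decay} depends only on $\xi_0$ and $\alpha$, and $\hat\xi=\hat\xi_0$ on every circle. This proves the first part.

\emph{Step 3: the variances.} Let $\xi_0$ be as in the second part, with support in an interval of length $\kappa<1$. Its autocorrelation $P=\xi_0*\xi_0(-\cdot)$ is supported in $[-\kappa,\kappa]$. Let $f=(-\Delta)^{(1-s)/2}P$. By~\eqref{eq:decay}, $\hat f(\theta)=|\theta|^{1-s}|\hat\xi_0(\theta)|^2$ is $O(|\theta|^{2\alpha-1-s})$, so $f$ is continuous. By~\eqref{eq:frac}, $|f(x)|\leq C|x|^{s-2}$ for $|x|\geq1$. Both exponents are below $-1$, so Poisson summation applies and gives
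\[
2\beta c_s\bigl(\sigma_\ell^2(\xi)-\sigma_0^2(\xi)\bigr)=\sum_{n\neq0}f(n/\ell)=O(\ell^{2-s}).
\]
Finally, $\ell\sum_\theta|\hat\xi(\theta)|^2=\|\xi_0\|_2^2$ and $|\hat\xi(\theta)|^2\leq\kappa\|\xi_0\|_2^2$. The frequencies $|\theta|\leq\delta$ thus carry at most a fraction $(1+\delta/\pi)\kappa$ of this sum. Fix $\delta>0$ so that this fraction is less than $1$. The remaining frequencies then bound $\sigma_\ell^2(\xi)$ from below, uniformly in $\ell$.
\end{proof}

\section{Optimal rigidity}\label{sec:rigidity}

\subsection{Fourier modes of the displacement}
For an $N$-periodic sequence $u$, write $\hat u(\omega)=\sum_{j=1}^Ne^{-i\omega j}u_j$. For $\omega\in\Omega$ with $|\omega|\leq\pi$, define
\[
T(\omega)=\frac{\E|\hat U(\omega)|^2}N,\qquad\lambda_*(\omega)=b\sum_{m\geq1}\frac{|e^{i\omega m}-1|^2}{\mu_m},\qquad\text{where }\mu_m=\E y_m^{2+s}.
\]
Since $U_{j+m}-U_j$ has the law of $U_m$, Parseval's identity gives, for all $m\in\Z$,
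\begin{equation}\label{eq:parseval}
\E U_m^2=\frac1N\sum_{\omega\in\Omega\cap(-\pi,\pi]}|e^{i\omega m}-1|^2\,T(\omega).
\end{equation}

\begin{lemma}\label{lem:BL}
For $\omega\in\Omega$ with $|\omega|\leq\pi$, we have $T(\omega)\leq1/\lambda_*(\omega)$ and $\lambda_*(\omega)\geq c|\omega|^{1+s}$.
\end{lemma}

\begin{proof}
Every $N$-periodic $u$ satisfies $(e^{i\omega m}-1)\hat u(\omega)=\sum_je^{-i\omega j}(u_{j+m}-u_j)$. Multiply by $b(e^{-i\omega m}-1)/\mu_m$ and sum over $m\geq1$. By Cauchy--Schwarz and~\eqref{eq:Q},
\[
\lambda_*(\omega)^2|\hat u(\omega)|^2\leq Q(u)\cdot b\sum_{j=1}^N\sum_{m\geq1}\frac{|e^{i\omega m}-1|^2}{\mu_m^2}(z_{j+m}-z_j)^{2+s}.
\]
The last factor does not depend on $u$, and its expectation is $N\lambda_*(\omega)$. Now $\hat U(\omega)$ is a centered affine function of $(y_1,\dots,y_{N-1})$. Lemma~\ref{lem:citeBL} therefore gives $\E|\hat U(\omega)|^2\leq N/\lambda_*(\omega)$.

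Since $\E|y_m|=m$, Lemma~\ref{lem:logconcave} gives $\mu_m\leq Cm^{2+s}$. For $m\leq\pi/|\omega|$, we have $|e^{i\omega m}-1|\geq2|\omega|m/\pi$. Hence $\lambda_*(\omega)\geq c\omega^2\sum_{m\leq\pi/|\omega|}m^{-s}\geq c|\omega|^{1+s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rigidity}}

\begin{proof}
\emph{Step 1: gaps.} For every real $R$, splitting the sum at $k=N/|R|$ gives
\begin{equation}\label{eq:sum}
\frac1N\sum_{\omega\in\Omega}\frac{|e^{i\omega R}-1|^2}{|\omega|^{1+s}}\leq CN^s\sum_{k\geq1}\frac{\min(1,k^2R^2/N^2)}{k^{1+s}}\leq C|R|^s.
\end{equation}
By~\eqref{eq:parseval} and Lemma~\ref{lem:BL}, it follows that $\E U_m^2\leq C|m|^s$. Lemma~\ref{lem:logconcave}, applied to $U_m$, now yields
\begin{equation}\label{eq:rigid}
\P\bigl(|U_m|\geq t|m|^{s/2}\bigr)\leq Ce^{-ct},\qquad\|U_m\|_p\leq C_p|m|^{s/2}\qquad(m\neq0).
\end{equation}
This proves the first part.

\emph{Step 2: particle numbers.} We use a form of the classical Palm--Khinchin equations. For $m\geq1$, the variable $(n_R-m)_+$ counts the labels $j\in\Z$ for which both $z_j$ and $z_{j+m}$ lie in a given interval of length $R$. Averaging over the rotation gives the first identity below. The second follows from it, because $\E n_R=R$ and $\E y_m=m$:
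\begin{equation}\label{eq:palm}
\E(n_R-m)_+=\E(R-y_m)_+,\qquad\E(m-n_R)_+=\E(y_m-R)_+.
\end{equation}
Let $\tau=t/(R+t)^{s/2}$. We may assume that $\tau\geq4$, which forces $t\geq4$. Choose an integer $m\in[R+t/4,R+t/2]$. By~\eqref{eq:palm} and~\eqref{eq:rigid},
\[
\P(n_R\geq R+t)\leq\frac2t\,\E(R-y_m)_+\leq\frac2t\,\E\bigl(|U_m|-t/4\bigr)_+\leq C\frac{m^{s/2}}te^{-ct/m^{s/2}}\leq Ce^{-c\tau}.
\]
The event $\{n_R\leq R-t\}$ is empty unless $t\leq R$. In that case, the same computation applies with an integer $m\in[R-t/2,R-t/4]$ and the second identity in~\eqref{eq:palm}.
\end{proof}

\section{The structure factor}\label{sec:structure}

For a smooth function $\psi$ on $\R/N\Z$, define
\[
\cL[\psi]=\sum_{j=1}^N\bigl(\psi(z_j)\,\partial_jH-\psi'(z_j)\bigr).
\]
With the notation~\eqref{eq:S}, set
\[
Y_\omega=\frac{i\omega}{\lambda(\omega)}\cL[e^{i\omega\,\cdot}],\qquad D(\omega)=\frac{\E|\rho_\omega-Y_\omega|^2}N.
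\]
The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:main}
For every $\eta>0$,
\[
\av D_\eta\leq C\eta^{3-2s},\qquad\av{|S-S_0|}_\eta\leq C\min(\eta^{3-2s},\eta^{2-s}),\qquad\av S_\eta\leq C\eta^{2-s}.
\]
\end{proposition}

\subsection{Two averages of the Hessian}
Fix $\omega\in\Omega$, and let $q(x)=b|e^{i\omega x}-1|^2x^{-2-s}$ for $x>0$. Two integrations by parts give
\[
\int_0^\infty q=4\beta\omega^2\int_0^\infty x^{-s}\cos(\omega x)\dd x=\lambda(\omega).
\]
The upper bound on $S$ involves $\lambda_*$, which is built from harmonic means of the coefficients of $Q$. The lower bound involves an arithmetic mean. By rigidity, both are close to $\lambda$.

\begin{lemma}\label{lem:symbols}
For $\omega\in\Omega$, we have $\sum_{m\geq1}\E q(y_m)\leq\lambda(\omega)+C\omega^2$. If $|\omega|\leq\pi$, then also $\lambda_*(\omega)\geq\lambda(\omega)-C\omega^2$ and
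\begin{equation}\label{eq:upper}
\omega^2T(\omega)\leq S_0(\omega)+C|\omega|^{2-2s}.
\end{equation}
\end{lemma}

\begin{proof}
We have $q(x)\leq C\omega^2x^{-s}$ and $|q'(x)|\leq C\omega^2x^{-1-s}$. Hence $|q(x)-q(m)|\leq C\omega^2|x^{-s}-m^{-s}|$. Integrating over $x\in(m-1,m)$ and summing, we get
\begin{equation}\label{eq:riemann}
\Bigl|\sum_{m\geq1}q(m)-\lambda(\omega)\Bigr|\leq C\omega^2.
\end{equation}
Next, $|x^{-s}-m^{-s}|\leq x^{-s}|x-m|/m$. Fix $p\in(1,1/s)$, with conjugate exponent $p'$. Lemma~\ref{lem:logconcave} and~\eqref{eq:rigid} give
\[
\E|q(y_m)-q(m)|\leq C\omega^2m^{-1}\|y_m^{-s}\|_p\|U_m\|_{p'}\leq C\omega^2m^{-1-s/2}.
\]
This is summable, so the first claim follows from~\eqref{eq:riemann}.

By~\eqref{eq:rigid}, $\|y_m\|_{2+s}\leq m+Cm^{s/2}$, and so $m^{2+s}/\mu_m\geq1-Cm^{s/2-1}$. Therefore
\[
\lambda_*(\omega)=\sum_{m\geq1}q(m)\frac{m^{2+s}}{\mu_m}\geq\sum_{m\geq1}q(m)-C\omega^2\sum_{m\geq1}m^{-1-s/2}\geq\lambda(\omega)-C\omega^2.
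\]
Finally, Lemma~\ref{lem:BL} gives $T\leq1/\lambda+(\lambda-\lambda_*)/(\lambda\lambda_*)\leq1/\lambda+C|\omega|^{-2s}$.
\end{proof}

\subsection{The lower bound}
For symmetric observables, we may forget the ordering and integrate against $e^{-H}$ on the whole torus $(\R/N\Z)^N$. This density vanishes to infinite order at collisions, whereas the derivatives of $H$ blow up only polynomially. Thus, with no boundary term,
\begin{equation}\label{eq:ibp}
\E\bigl[\Phi\,\cL[\psi]\bigr]=\E\sum_{j=1}^N\psi(z_j)\,\partial_j\Phi
\end{equation}
for every symmetric $\mathcal C^1$ function $\Phi$ on the torus, and also for $\Phi=\overline{\cL[\psi]}$. In the latter case, the sum on the right equals $Q((\psi(z_j))_j)+\sum_j|\psi'(z_j)|^2+\cL[\psi\bar\psi']$. The last term has mean zero, by~\eqref{eq:ibp} with $\Phi=1$. Hence
\begin{equation}\label{eq:bochner}
\E|\cL[\psi]|^2=\E\,Q\bigl((\psi(z_j))_j\bigr)+\E\sum_{j=1}^N|\psi'(z_j)|^2.
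\end{equation}

\begin{lemma}\label{lem:mermin}
There is a constant $C_1$ such that, for all $\omega\in\Omega$,
\[
0\leq D(\omega)\leq S(\omega)-S_0(\omega)+C_1|\omega|^{2-2s}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:ibp}, $\E[\bar\rho_\omega\cL[e^{i\omega\,\cdot}]]=-i\omega N$, so $\E[\bar\rho_\omega Y_\omega]=NS_0(\omega)$. By~\eqref{eq:bochner}, \eqref{eq:Q} and Lemma~\ref{lem:symbols},
\[
\frac{\E|Y_\omega|^2}N=\frac{\omega^2}{\lambda(\omega)^2}\Bigl(\sum_{m\geq1}\E q(y_m)+\omega^2\Bigr)\leq S_0(\omega)+C_1|\omega|^{2-2s}.
\]
It remains to expand the square in the definition of $D$.
\end{proof}

\subsection{The upper bound}
We now pass from the displacement modes to the density modes. Fix an even function $w\in\mathcal C_c^\infty((-2,2))$ with $0\leq w\leq1$ and $w=1$ on $[-1,1]$.

\begin{lemma}\label{lem:sumrule}
For $\eta\geq1$, we have $\av S_\eta\leq C\eta$. For $0<\eta\leq1$,
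\[
\Bigl|\frac1N\sum_{\omega\in\Omega}w(\omega/\eta)\bigl(S(\omega)-\omega^2T(\omega)\bigr)\Bigr|\leq C\eta^{3-3s/2}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the real even Schwartz function with $\hat f=w(\cdot/\eta)$. For $0\leq n\leq3$, it satisfies
\[
|f^{(n)}(x)|\leq C\eta^{n+1}(1+\eta|x|)^{-6}.
\]
Poisson summation with period $N$ gives $\sum_{j=1}^N\sum_{k\in\Z}f(z_k-z_j)=N^{-1}\sum_{\omega\in\Omega\cup\{0\}}\hat f(\omega)|\rho_\omega|^2$. Taking expectations and dividing by $N$, we obtain
\begin{equation}\label{eq:twopoint}
\sum_{m\in\Z}\E f(y_m)=1+\frac1N\sum_{\omega\in\Omega}w(\omega/\eta)S(\omega).
\end{equation}
If $\eta\geq1$, then Peetre's inequality and~\eqref{eq:rigid} give
\[
\E|f(y_m)|\leq C\eta(1+|m|)^{-6}\,\E(1+|U_m|)^6\leq C\eta(1+|m|)^{3s-6}.
\]
Summing over $m$ proves the first claim.

Let now $\eta\leq1$. Since $\E U_m=0$, Taylor's formula reads
\[
\E f(y_m)=f(m)+\tfrac12f''(m)\,\E U_m^2+\mathcal R_m.
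\]
We sum each term over $m\in\Z$. As $\hat f$ is supported in $(-2,2)$, Poisson summation with period $1$ gives
\[
\sum_mf(m)=1,\qquad\frac12\sum_mf''(m)|e^{i\omega m}-1|^2=\omega^2w(\omega/\eta)\quad\text{for }|\omega|\leq\pi.
\]
By~\eqref{eq:parseval}, the first two terms therefore contribute exactly $1+N^{-1}\sum_{\omega\in\Omega}w(\omega/\eta)\,\omega^2T(\omega)$. For the remainder, Peetre's inequality, \eqref{eq:rigid} and $\eta|m|^{s/2}\leq(\eta|m|)^{s/2}$ give
\[
|\mathcal R_m|\leq C\eta^4(1+\eta|m|)^{-6}\,\E\bigl[|U_m|^3(1+\eta|U_m|)^6\bigr]\leq C\eta^{4-3s/2}(1+\eta|m|)^{9s/2-6}.
\]
Since $9s/2-6<-3/2$, we get $\sum_m|\mathcal R_m|\leq C\eta^{3-3s/2}$. Comparing with~\eqref{eq:twopoint} proves the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\begin{proof}
Let $h=S-S_0+C_1|\omega|^{2-2s}$. By Lemma~\ref{lem:mermin}, $h\geq D\geq0$. For $\eta\leq1$, the positivity of $h$, Lemma~\ref{lem:sumrule} and~\eqref{eq:upper} give
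\[
\av h_\eta\leq\frac1N\sum_{\omega\in\Omega}w(\omega/\eta)h(\omega)\leq C\eta^{3-3s/2}+C\av{|\omega|^{2-2s}}_{2\eta}\leq C\eta^{3-2s}.
\]
For $\eta\geq1$, the same bound on $\av h_\eta$ follows from $\av S_\eta\leq C\eta$. Since $D\leq h$ and $|S-S_0|\leq h+C_1|\omega|^{2-2s}$, both $\av D_\eta$ and $\av{|S-S_0|}_\eta$ are at most $C\eta^{3-2s}$ for all $\eta>0$.

It remains to bound $\av S_\eta$ and $\av{|S-S_0|}_\eta$ by $C\eta^{2-s}$. We have $\av{S_0}_\eta\leq C\eta^{2-s}$ for all $\eta$. We conclude with $\eta^{3-2s}\leq\eta^{2-s}$ if $\eta\leq1$, and with $\av S_\eta\leq C\eta$ if $\eta\geq1$.
\end{proof}

\section{Variance of singular linear statistics}\label{sec:variance}

\subsection{Summation over frequencies}
By homogeneity, we take $A=1$ from now on. Set
\[
F=K^{-s/2}\Fluct_N[\xi(\ell^{-1}\cdot)],\qquad\varphi_\omega=K^{1-s/2}\hat\xi(K\omega).
\]
Assumption~\ref{ass} becomes
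\begin{equation}\label{eq:phi}
|\varphi_\omega|\leq K^{1-s/2}(1+K|\omega|)^{\alpha-1},\qquad\omega\in\Omega.
\end{equation}
Expanding $z\mapsto\xi(z/K)$ in a Fourier series on $\R/N\Z$ gives $F=N^{-1}\sum_{\omega\in\Omega}\varphi_\omega\rho_\omega$. The series converges in $L^2(\P)$, because each particle is uniformly distributed. A rotation by $t$ multiplies both $\rho_\omega$ and $Y_\omega$ by $e^{i\omega t}$. These variables are therefore centered, and those with distinct frequencies are orthogonal. Thus
\begin{equation}\label{eq:diag}
\Var F=\frac1N\sum_{\omega\in\Omega}|\varphi_\omega|^2S(\omega),\qquad\sigma_\ell^2(\xi)=\frac1N\sum_{\omega\in\Omega}|\varphi_\omega|^2S_0(\omega),
\end{equation}
where the second identity is the definition of $\sigma_\ell^2$ with $\theta=K\omega$.

We split $\Omega$ into the shells $\Omega_0=\{K|\omega|\leq1\}$ and $\Omega_j=\{2^{j-1}<K|\omega|\leq2^j\}$, $j\geq1$. On $\Omega_j$, the quantity $1+K|\omega|$ is comparable to $2^j$. By~\eqref{eq:phi} and Proposition~\ref{prop:main},
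\begin{equation}\label{eq:shell}
\frac1N\sum_{\omega\in\Omega_j}|\varphi_\omega|^2h(\omega)\leq CK^{2-s}2^{j(2\alpha-2)}\av h_{2^j/K}\leq C
\begin{cases}
K^{s-1}2^{j(2\alpha+1-2s)}&\text{if $h$ is $D$ or $|S-S_0|$},\\
2^{j(2\alpha-s)}&\text{if $h$ is $S$, $S_0$ or $|S-S_0|$}.
\end{cases}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:variance}}

\begin{proof}
By~\eqref{eq:diag} and~\eqref{eq:shell},
\[
|\Var F-\sigma_\ell^2(\xi)|\leq CK^{s-1}\sum_{2^j\leq K}2^{j(2\alpha+1-2s)}+C\sum_{2^j>K}2^{j(2\alpha-s)}.
\]
The second term is $O(K^{2\alpha-s})$, since $2\alpha<s$. The first is $O(K^{\max(s-1,2\alpha-s)})$, with an additional factor $\log(2K)$ if $2\alpha=2s-1$. Multiplying by $K^s$ proves the theorem.
\end{proof}

\section{Central limit theorem}\label{sec:clt}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
Let $\eta=K^{-s/2}$ and $M=K\eta\geq1$. Then $M^{2\alpha-s}=K^{-2r_*}$ and $\eta^{2-s}=M^{-s}$. Define two real trigonometric polynomials on $\R/N\Z$ by
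\[
\phi(z)=\frac1N\sum_{\omega\in\Omega,\,|\omega|\leq\eta}\varphi_\omega e^{i\omega z},\qquad\psi(z)=\frac1N\sum_{\omega\in\Omega,\,|\omega|\leq\eta}\frac{i\omega}{\lambda(\omega)}\varphi_\omega e^{i\omega z}.
\]
Let $p=\psi\phi'$, and set
\[
G=\sum_{j=1}^N\phi(z_j),\qquad Y=\cL[\psi],\qquad J=\sum_{j=1}^Np(z_j).
\]

\emph{Step 1: Stein's method.} Let $f$ be $1$-Lipschitz, and let $u$ be given by Lemma~\ref{lem:stein}. By~\eqref{eq:ibp}, $\E[Yu(G)]=\E[Ju'(G)]$. Hence
\[
\E f(G)-\E f(\sigma Z)=\E\bigl[(\sigma^2-J)u'(G)\bigr]+\E\bigl[(Y-G)u(G)\bigr].
\]
It follows that
\begin{equation}\label{eq:stein}
W_1\bigl(\mathrm{Law}(F),\mathcal N(0,\sigma^2)\bigr)\leq\|F-G\|_2+2\|G-Y\|_2+\frac{|\sigma^2-\E J|+\sqrt{\Var J}}\sigma.
\end{equation}

\emph{Step 2: the truncation errors.} We have $\E J=\int\psi\phi'=N^{-1}\sum_{|\omega|\leq\eta}|\varphi_\omega|^2S_0(\omega)$. By~\eqref{eq:diag} and~\eqref{eq:shell},
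\[
\|F-G\|_2^2+|\sigma^2-\E J|=\frac1N\sum_{|\omega|>\eta}|\varphi_\omega|^2(S+S_0)(\omega)\leq C\sum_{2^j>M}2^{j(2\alpha-s)}\leq CM^{2\alpha-s}.
\]

\emph{Step 3: the transport error.} Since $G-Y=N^{-1}\sum_{|\omega|\leq\eta}\varphi_\omega(\rho_\omega-Y_\omega)$, orthogonality and~\eqref{eq:shell} give
\[
\|G-Y\|_2^2=\frac1N\sum_{|\omega|\leq\eta}|\varphi_\omega|^2D(\omega)\leq CK^{s-1}\sum_{2^j<2M}2^{j(2\alpha+1-2s)}.
\]
If $2\alpha<2s-1$, this is at most $CK^{s-1}$. Otherwise it is at most $CM^{2\alpha-s}\eta^{1-s}\log(2M)\leq CM^{2\alpha-s}$.

\emph{Step 4: the variance of $J$.} The coefficients $\hat p(\omega)$ vanish for $|\omega|>2\eta$, and they are given by the convolution of the coefficients of $\psi$ and $\phi'$. By~\eqref{eq:phi} and Peetre's inequality,
\begin{align*}
|\hat p(\omega)|&\leq C\ell\sum_{\theta\in2\pi\ell\Z\setminus\{0\}}|\theta|^{-s}(1+|\theta|)^{\alpha-1}(1+|K\omega-\theta|)^\alpha\\
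&\leq C(1+K|\omega|)^\alpha\int_0^\infty\theta^{-s}(1+\theta)^{\alpha+|\alpha|-1}\dd\theta.
\end{align*}
Here we bounded the Riemann sum of a decreasing function by its integral. The integral is finite, because $\alpha+|\alpha|<s<1$. We sum over the shells $\Omega_j$, using Proposition~\ref{prop:main} and $2\alpha+2-s>0$, and find
\[
\Var J=\frac1N\sum_{\omega\in\Omega}|\hat p(\omega)|^2S(\omega)\leq C\sum_{2^j<4M}2^{2\alpha j}(2^j/K)^{2-s}\leq CM^{2\alpha}\eta^{2-s}=CM^{2\alpha-s}.
\]
Inserting Steps 2--4 into~\eqref{eq:stein} gives the bound $C(1+1/\sigma)(K^{(s-1)/2}+K^{-r_*})$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
In this proof, constants may depend on $\delta$. Let $\xi_0$ be the indicator of the centered interval of length $1-\delta$, and let $K=R/(1-\delta)\leq N$. Then~\eqref{eq:decay} holds with $\alpha=0$, and
\[
K^s\sigma_\ell^2(\xi)=\frac1N\sum_{\omega\in\Omega}\frac{|e^{i\omega R}-1|^2}{\lambda(\omega)}=v_N(R).
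\]
By Proposition~\ref{prop:admissible}(2), $v_N(R)$ is comparable to $R^s$. Theorem~\ref{thm:clt} then gives the first convergence, in the distance $W_1$.

For the gaps, fix $t\in\R$ and take $R=k+t\sqrt{v_N(k)}$. For large $N$, we have $0<R\leq3N/4$. The triangle inequality in the last display and~\eqref{eq:sum} give
\[
\bigl|\sqrt{v_N(R)}-\sqrt{v_N(k)}\bigr|\leq\sqrt{v_N(R-k)}\leq C|R-k|^{s/2}=o\bigl(\sqrt{v_N(k)}\bigr).
\]
By~\eqref{eq:palm} and the convergence in $W_1$ just proved,
\[
\E\Bigl(t-\frac{U_k}{\sqrt{v_N(k)}}\Bigr)_+=\E\Bigl(t+\frac{n_R-R}{\sqrt{v_N(k)}}\Bigr)_+\longrightarrow\E(t+Z)_+.
\]
The left-hand side is convex in $t$, and its right derivative is the distribution function of $U_k/\sqrt{v_N(k)}$. The limit is differentiable, with derivative $\P(Z\leq t)$. Pointwise convergence of convex functions implies convergence of their derivatives wherever the limit is differentiable. This proves the second convergence.
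\end{proof}

\end{document}
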